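\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}{Definition}

\newcommand{\naturals}{\mathbb N}
\newcommand{\cC}{\mathcal C}

\title[Multicontinued fractions by edge deletion]{Constellations and
  multicontinued fractions: a proof by edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Albenque and Bouttier showed that the generating function of rooted
  planar constellations is a multicontinued fraction, whose
  coefficients count constellations with two points at bounded
  distance. We give a short proof that uses neither trees nor cutting
  along geodesics. We apply Tutte's edge deletion at a peak of the
  distance labels along the root face. There the resulting equation is
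  linear, and its solution is a product.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

\citet{BG12} discovered that distances in planar maps can be read from
the continued fraction expansion of the series that counts maps by root
degree. \citet{AB12} extended this to constellations, for which the
fraction branches. Two methods of proof are in use. The first encodes
pointed maps by the mobiles of \citet{BDG04}: one shows that a local
rule produces a tree, and that a closure operation inverts it. The
second is the slice decomposition, used by \citet{AB12} and since
developed for all hypermaps by \citet{AB25} and \citet{BEL26}. One cuts
the map along leftmost geodesics, identifies the pieces with pointed
rooted maps by gluing their sides, and checks that, when arbitrary
pieces are assembled, the seams are again leftmost geodesics.

In this paper, we replace these global constructions by the deletion of
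one edge, as in \citet{Tutte68}. Tutte's equation is quadratic because
the deleted edge may be a bridge between two arbitrary maps. However,
one is free to choose the edge, as is familiar from peeling processes
\citep{Budd16}. We choose it at a corner of the root face whose two
sides both lead closer to the pointed vertex. If the two sides are the
same edge, the corner is a leaf. If they are not, neither is a bridge.
The equation is therefore linear, and a short induction solves it.

The other ingredients are known. The description of distance labellings
by their unique local minimum is found in \citet[Section~2.4]{BFG14}.
So is, in Section~2.5 there, the passage from constellations to
bipartite maps by erasing edges, in the case where all faces have the
same degree. The link between paths and fractions follows \citet{Fla80}
and \citet{AB12}. Our product formula (Proposition~\ref{prop:product})
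can also be read from mobiles, and \citet{BEL26} obtain related
formulas from slices. What we believe to be new is its proof by
deletion at a peak. No result from these papers is assumed below.

\section{Definitions and main results}
\label{sec:main}

By a \emph{map} we mean a finite connected multigraph embedded in the
oriented sphere, up to deformation. The \emph{contour} of a face is the
closed walk that goes around it and keeps it on the right. Its length is
the \emph{degree} of the face. Together, the contours use each edge once
in each direction. Recall that an edge which is not a bridge lies
between two distinct faces, which merge when it is deleted. The reverse
operation is to draw a \emph{chord} between two corners of a face.

\begin{Def}
  Fix $p\geq 2$. A \emph{$p$-constellation} is a map with at least one
  edge, with a black face on one side of each edge and a white face on
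  the other, in which black faces have degree $p$ and white faces have
  degrees divisible by $p$.
\end{Def}

Edges are directed so as to have their white face on the right. A white
face of degree $kp$ has weight $x_k$, and weights are multiplied over
faces. A constellation is \emph{rooted} if an edge is marked, the
\emph{root face} being the white face along that edge. It is
\emph{pointed} if a vertex is marked. The \emph{type} of a vertex is then
the length of a shortest directed path from it to the pointed vertex.
Directed paths exist between any two vertices, since one can return from
the end of an edge to its origin around its black face. We consider two
sequences of formal power series in $x_1,x_2,\ldots$
\begin{itemize}
\item For $n\geq1$, $F_n$ counts rooted $p$-constellations whose root
  face has degree $np$, this face being unweighted. We set $F_0=1$.
\item For $i\geq1$, $V_i-1$ counts pointed rooted $p$-constellations
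  whose root edge goes from type $j$ to type $j-1$ for some $j\leq i$,
  all white faces being weighted.
\end{itemize}

\begin{thm}[\citealp{AB12}]\label{thm:fraction}
  For every $p\geq2$,
  \begin{equation}\label{eq:fraction}
    \sum_{n \geq 0} F_n t^n =
    \cfrac{1}{1 - t \displaystyle \prod_{i_1=1}^{p-1} \cfrac{V_{i_1}}{
      1 - t \displaystyle \prod_{i_2=1}^{p-1} \cfrac{V_{i_1+i_2}}{
      1 - t \displaystyle \prod_{i_3=1}^{p-1}
      \cfrac{V_{i_1+i_2+i_3}}{\ddots}}}}.
  \end{equation}
\end{thm}

A \emph{$p$-path} is a finite sequence of heights in
$\naturals=\{0,1,\ldots\}$ whose steps are \emph{rises} by $p-1$ or
\emph{falls} by $1$. It is \emph{closed} if it ends at its initial
height, and an \emph{excursion} if moreover that height is $0$. The
weight $w(P)$ of a path $P$ has one factor $V_i$ for each fall from $i$
to $i-1$. In Section~\ref{sec:paths} we recall why
Theorem~\ref{thm:fraction} is equivalent to the next statement, which we
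prove in Section~\ref{sec:maps}.

\begin{thm}[\citealp{AB12}]\label{thm:paths}
  For $n\geq0$, we have $F_n=\sum_P w(P)$, where $P$ ranges over the
  $p$-excursions with $np$ steps.
\end{thm}

For completeness we also treat the companion formula that recovers the
$V_i$. It concerns paths only, and is not used in the proof of
Theorems~\ref{thm:fraction} and~\ref{thm:paths}. Let $F_n^{(r)}$ be the
total weight of the $p$-paths from height $r$ to height $0$ with $np+r$
steps. Write each $k\in\naturals$ as $k=(p-1)q_k+r_k$ with
$0\leq r_k<p-1$.

\begin{thm}[\citealp{AB12}]\label{thm:det}
  For $0\leq m<p$ and $n\geq0$,
  \[
    \det_{0\leq i,j\leq n} F^{(r_{i+m})}_{q_{i+m}+j}
    =\prod_{j=0}^n V_1V_2\cdots V_{jp+m}.
  \]
\end{thm}

\section{$p$-paths, fractions and determinants}
\label{sec:paths}

Let $G_h$ count the closed $p$-paths that start at height $h$ and never
go below it, with weight $w$ and a further factor $t$ per rise. Such a
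path, if it has any step, begins with a rise to $h+p-1$. Cutting the
remainder at the falls by which it first reaches $h+p-2,\ldots,h$ gives
\[
  G_h=1+t\Bigl(\prod_{i=1}^{p-1}V_{h+i}G_{h+i}\Bigr)G_h,
  \qquad\text{that is,}\qquad
  G_h=\frac1{1-t\prod_{i=1}^{p-1}V_{h+i}G_{h+i}}.
\]
Each iteration of this relation fixes one more coefficient in $t$, so
$G_0$ is the right-hand side of \eqref{eq:fraction}. An excursion with
$n$ rises has $np$ steps. Theorems~\ref{thm:fraction}
and~\ref{thm:paths} are therefore equivalent.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
  We split each path in two, as in the usual proof of Stieltjes'
  factorization of Hankel matrices \citep[see][]{PSZ}. Put $q=q_{i+m}$
  and $r=r_{i+m}$. A path counted by the $(i,j)$ entry has
  $(i+q)+(jp+m)$ steps. Every step is $-1$ modulo $p$, so its height
  after $i+q$ steps is $kp+m$ for some $k\geq0$. The entry is thus
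  $\sum_k L_{ik}U_{kj}$, where $L_{ik}$ and $U_{kj}$ count the two parts.
  The first part ends at height at most $r+(i+q)(p-1)=ip+m$, with
  equality only if it has no fall. Hence $L_{ik}=0$ for $k>i$ and
  $L_{ii}=1$. The second part descends from $kp+m$ to $0$ in $jp+m$
  steps. Hence $U_{kj}=0$ for $k>j$ and $U_{jj}=V_1\cdots V_{jp+m}$. The
  determinant is the product of these diagonal entries.
\end{proof}

\section{Constellations, graded maps, and edge deletion}
\label{sec:maps}

We first express $F_n$ and $V_i$ in terms of a family of maps in which
edges can be deleted one at a time.

\begin{Def}
  A \emph{graded map} is a map with vertex labels in $\naturals$, such
  that the labels at the two ends of each edge differ by $1$, and
  exactly one vertex, the \emph{sink}, has no neighbour of lower label.
\end{Def}

A graded map is \emph{rooted} by marking an edge with a direction, up or
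down. The face on its right is the root face, and the others are
\emph{inner} faces. The labels along the contour of the root face, with
the root edge as last step, form a closed $2$-path called the
\emph{boundary}. A single vertex labelled $h$ counts as a rooted graded
map, whose boundary $(h)$ has no step.

For a $p$-path $P$, let $\widehat P$ be the $2$-path obtained by
replacing each rise by $p-1$ unit rises. Clearly $\widehat P$ determines
$P$, and $w(\widehat P)=w(P)$. For a closed $2$-path $C$, set $x(C)=x_k$
if $C$ is a cyclic shift of $\widehat P$ for some closed $p$-path $P$
with $kp>0$ steps, and $x(C)=0$ otherwise. A face whose contour has
labels $C$ receives the weight $x(C)$.

Let $W(B)$ count the rooted graded maps with boundary $B$, weighted by
their inner faces. This series is well defined, since $B$ and a monomial
in the $x_k$ determine the number of edges. Finally, let $\cC_i$ be the
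set of closed $2$-paths whose last step is a fall from $i$ to $i-1$.

\begin{lem}\label{lem:erase}
  For $n,i\geq1$, with $P$ ranging over the $p$-excursions with $np$
  steps,
  \begin{equation}\label{eq:FV}
    F_n=\sum_P W(\widehat P),
    \qquad\qquad
    V_i=1+\sum_{C\in\cC_i}x(C)\,W(C).
  \end{equation}
\end{lem}

\begin{proof}
  A \emph{labelled constellation} is a pointed constellation together
  with an integer $\ell\geq0$, the label $\lambda(v)$ of a vertex being
  its type plus $\ell$.

  We first check that each edge $u\to v$ is a rise or a fall. The length
  of a simple directed cycle is the total white degree minus the total
  black degree in the region on its right. So $p$ divides the length of
  every closed directed walk, and all directed walks from $u$ to the
  pointed vertex have the same length modulo $p$. Thus
  $\lambda(v)-\lambda(u)\equiv-1 \pmod p$. This difference is at least
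  $-1$ because of the edge, and at most $p-1$ because of the return path
  around its black face. It is therefore $-1$ or $p-1$. As the
  differences around a face sum to zero, each black face has exactly one
  rise.

  Now erase the rises. Every vertex except the pointed one is the origin
  of a fall, so what remains is connected and is a graded map. Each black
  face merges into the white face across its rise. A white contour $P$
  thus becomes $\widehat P$, and the face keeps its weight.

  Conversely, take a graded map with at least one edge and no face of
  weight $0$. In each contour, every cyclically maximal run of unit rises
  splits in exactly one way into blocks of $p-1$ steps. Cut off each
  block by a chord, colour the new $p$-gons black and the other faces
  white. This gives a constellation whose falls are the old edges and
  whose rises are the chords. Point it at the sink. No edge lowers the
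  label by more than $1$, and falls lead from every vertex to the sink,
  so the labels are the types plus the label of the sink. The two
  operations are inverse to each other.

  The constellations counted by $V_i-1$ become, on taking $\ell=i-j$,
  exactly the labelled constellations rooted at a fall from $i$ to $i-1$.
  Those counted by $F_n$ become, on pointing the end of the root edge and
  taking $\ell=0$, exactly the rooted labelled constellations whose root
  contour is an excursion with $np$ steps, since only the pointed vertex
  can have label $0$. In both cases the root edge is a fall and is not
  erased. Summing over boundaries gives \eqref{eq:FV}.
\end{proof}

We come to the main step. Write $\Lambda_i$ for the \emph{peak}
$(i-1,i,i-1)$, and denote the concatenation of paths by juxtaposition.

\begin{lem}\label{lem:peak}
  For $i\geq1$ and every closed $2$-path $A$ starting at height $i-1$,
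  \begin{equation}\label{eq:peak}
    W(A\Lambda_i)=W(A)+\sum_{C\in\cC_i}x(C)\,W(AC).
  \end{equation}
\end{lem}

\begin{proof}
  In a graded map with boundary $A\Lambda_i$, the root contour ends by
  going up an edge $e$ to a vertex $v$, then down the root edge $e'$.

  If $e=e'$, then $v$ is a leaf. Removing $v$ and $e$ leaves an arbitrary
  graded map with boundary $A$. This gives the term $W(A)$.

  If $e\neq e'$, delete $e$. Only $v$ loses a downward edge, and it still
  has $e'$. One can therefore still descend from every vertex to the
  sink. So the result is connected and is a graded map, and $e$ was not a
  bridge. The face on the other side of $e$ was thus an inner face. Its
  contour, read so as to end by going down $e$, has labels $C\in\cC_i$.
  The new root contour follows $A$, then all of $C$ but its last step,
  then $e'$. The new boundary is therefore $AC$.

  Conversely, given $C\in\cC_i$ and a graded map with boundary $AC$, draw
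  a chord in the root face from the corner where $C$ starts to the corner
  where its last step starts. These corners have labels $i-1$ and $i$,
  and the second is not at the sink, so the map remains graded. The chord
  cuts off a face of weight $x(C)$ and leaves the boundary $A\Lambda_i$.
  This inverts the deletion.
\end{proof}

\begin{prop}\label{prop:product}
  For every closed $2$-path $B$, we have $W(B)=w(B)$.
\end{prop}

\begin{proof}
  Put $D=W-w$. It vanishes on paths with no step. It is also invariant
  under cyclic shifts, since the root edge may be moved around the root
  face. By \eqref{eq:FV},
  \[
    w(A\Lambda_i)=w(A)V_i=w(A)+\sum_{C\in\cC_i}x(C)\,w(A)W(C).
  \]
  Subtracting this from \eqref{eq:peak} and using $w(AC)=w(A)w(C)$, we get
  \begin{equation}\label{eq:D}
    D(A\Lambda_i)=D(A)+\sum_{C\in\cC_i}x(C)\bigl(D(AC)-w(A)D(C)\bigr).
  \end{equation}
  Suppose that $D$ is not identically zero. Let $d$ be the least total
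  degree in the $x_k$ of a term of any $D(B)$, and take a shortest $B$
  for which $D(B)$ has a term of degree $d$. Then $B$ has at least one
  step, so after a cyclic shift $B=A\Lambda_i$, with $i$ its greatest
  height. On the right of \eqref{eq:D}, $D(A)$ has no term of degree $d$
  because $A$ is shorter than $B$, and the sum has none because $x(C)$
  has no constant term. This is a contradiction.
\end{proof}

For $n\geq1$, Lemma~\ref{lem:erase} and Proposition~\ref{prop:product}
give
\[
  F_n=\sum_P W(\widehat P)=\sum_P w(\widehat P)=\sum_P w(P),
\]
and the case $n=0$ holds by convention. This proves
Theorems~\ref{thm:paths} and~\ref{thm:fraction}. \qed

\medskip

The recurrence of \citet{BDG04} for the $V_i$ comes at no extra cost:
replacing $W$ by $w$ in \eqref{eq:FV} gives
$V_i=1+\sum_{C\in\cC_i}x(C)w(C)$. For Eulerian triangulations, that is,
$p=3$, $x_1=x$ and $x_k=0$ for $k\geq2$, it reads
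$V_i=1+xV_i(V_{i-1}+V_{i+1})$, with $V_0=0$. We do not revisit its
explicit solution, which \citet{AB12} derive as an application of
Theorem~\ref{thm:det}.

\end{document}
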